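\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bv}{{\bf v}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\begin{document}
\title{A Linear Programming Certificate for Knot Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Agol, Hass and Thurston that it is {\bf NP}-complete to decide whether a knot in a triangulated orientable 3-manifold has genus at most $g$. Our certificate is checked by linear programming. No surface is ever tested for connectedness or orientability, so no orbit counting algorithm is needed.
\end{abstract}
\maketitle

\section{Introduction} \label{intro}

This paper gives a new proof that bounding the genus of a knot in a 3-manifold is an {\bf NP}-complete problem. The theorem is due to Agol, Hass and Thurston \cite{AHT}. We replace the hardest part of their argument, an algorithm that counts the components of an exponentially large surface, by two short cut-and-paste arguments.

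Let $M$ be a compact, orientable, triangulated 3-manifold. It may be reducible and may have boundary. A {\em knot} $K$ is a simple closed curve in the 1-skeleton, lying in the interior of $M$. Its {\em genus} $g(K)$ is the least genus of a connected, orientable, embedded surface with boundary $K$, and is $\infty$ if there is no such surface. Haken \cite{Haken} used Kneser's normal surfaces \cite{Kneser} to decide whether $g(K)=0$, and Hass, Lagarias and Pippenger \cite{HLP} placed unknot recognition in {\bf NP}. Schubert \cite{Schubert} extended Haken's method to the following problem.

\begin{tabbing}
INSTANCE: \= \kill
Problem: \> 3-MANIFOLD KNOT GENUS \\
INSTANCE: \> $M$ and $K$ as above, and an integer $g \ge 0$. \\
QUESTION: \> Is $g(K) \le g$?
\end{tabbing}

The size of an instance is the number of tetrahedra plus the number of binary digits of $g$. We prove the two halves of the theorem separately.

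\begin{theorem} \label{thmhard}
{\sc 3-MANIFOLD KNOT GENUS} is {\bf NP}-hard, even for closed $M$.
\end{theorem}

\begin{theorem} \label{thmnp}
{\sc 3-MANIFOLD KNOT GENUS} is in {\bf NP}.
\end{theorem}

Together they give the main result of \cite{AHT}.

\begin{theorem} \label{thmmain}
{\sc 3-MANIFOLD KNOT GENUS} is {\bf NP}-complete.
\end{theorem}

Theorem~\ref{thmhard} is proved in Section~\ref{hard}. As in \cite{AHT}, we thicken and double a 2-complex made of surfaces. Dunfield and Hirani \cite{DH} observed that this construction encodes a purely homological problem. We start from exact cover and put many handles on the pieces, so that the lower bound on genus follows from a single cup product computation.

The real difficulty lies in Theorem~\ref{thmnp}. The Euler characteristic of a normal surface is easy to read from its coordinates, but it does not bound the genus of $K$ if the surface is non-orientable or has sphere components. Both possibilities are excluded in \cite{AHT} by counting the orbits of a family of interval isometries. That algorithm remains the standard tool; see the survey \cite{Lackenby} and, for a recent account, \cite{Baroni}. Components can also be studied through word equations and compressed strings \cite{SSS}. We use neither method.

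We obtain orientability by recording a transverse orientation on each normal disk. The resulting coordinates describe only an immersed surface. However, this surface can be embedded in a double cover of a subset of $M$. It therefore has no triple points, and its double curves can be removed by hand. To exclude spheres, we show that no normal sphere at all can be built from the disk types of a least weight, least genus spanning surface. This property of a set of disk types is tested by one linear program. Section~\ref{tools} proves these facts, and Section~\ref{np} assembles the certificate.

The closest earlier work is the algorithm of Cooper and Tillmann \cite{CT} for the Thurston norm of a closed, irreducible, atoroidal manifold. Transversely oriented coordinates, their realization by immersions, and the linear condition excluding spheres (``algebraic asphericity'') all appear there. Cooper and Tillmann pass from immersed to embedded surfaces by Gabai's theorem on the singular norm \cite{Gabai}, and they exclude spheres by a result of Tollefson and Wang \cite{TW}. Our contribution is to turn these notions into an {\bf NP} certificate, and to replace both results by direct arguments that do not require irreducibility. The fibered neighborhoods we use come from Floyd and Oertel \cite{FO}, and the disk exchange in Theorem~\ref{nospheres} is in the tradition of \cite{FO} and Jaco and Oertel \cite{JO}. Removing double curves below a double cover is familiar from proofs of Dehn's lemma \cite{SW}. The use of linear programming to look for normal spheres is usually credited to Casson.

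Beyond elementary topology, the proof quotes four textbook results.
\begin{enumerate}
\item[(A)] {\sc EXACT COVER BY 3-SETS} is {\bf NP}-complete \cite{GJ}.
\item[(B)] If a two-sided surface $F$ is properly embedded in a 3-manifold and is not $\pi_1$-injective, then some embedded disk meets $F$ exactly in its boundary, an essential curve of $F$. This is the loop theorem \cite[Chapters 4 and 6]{Hempel}.
\item[(C)] Whether a rational system of linear inequalities has a real solution can be decided in polynomial time \cite[Chapter 13]{Schrijver}.
\item[(D)] If such a system has an integer solution, then it has one whose binary length is polynomial in that of the system \cite[Chapter 17]{Schrijver}.
\end{enumerate}

{\bf Remarks:}
\begin{enumerate}
\item We do not need Schubert's theorem that a least genus surface can be found among the fundamental normal surfaces, on which \cite{AHT} also relies.
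\item Orbit counting has many applications besides Theorem~\ref{thmmain}, and \cite{AHT} also proves a hardness result for spanning area. We do not treat these here.
\end{enumerate}

\section{Normal Surfaces} \label{ns}

Let $X$ be a compact oriented 3-manifold with a simplicial triangulation having $t$ tetrahedra. The {\em weight} $w(S)$ of a surface $S$ transverse to the triangulation is the number of points in which it meets the edges. A properly embedded surface is {\em normal} if it meets each tetrahedron in triangles and quadrilaterals, each crossing an edge at most once. A tetrahedron has four types of triangle and three types of quadrilateral, and counting the disks of each type gives a vector $\bv(S) \in \ZZ_+^{7t}$.

This vector satisfies the {\em matching equations}: for each interior face and each of the three types of normal arc in it, the two adjacent tetrahedra contribute equally many arcs of that type. It also satisfies the {\em quadrilateral condition}: its support contains at most one quadrilateral type in each tetrahedron. The numbers of points on edges, arcs in faces, and disks in tetrahedra are linear in $\bv(S)$. Their alternating sum gives a linear function $\chi$ on $\RR^{7t}$, with bounded integer coefficients, such that $\chi(\bv(S))=\chi(S)$. The same formula holds for immersed normal surfaces.

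We recall from \cite{FO} how a surface is rebuilt from its vector. Fix a set $\Sigma$ of disk types satisfying the quadrilateral condition. Remove small neighborhoods of the vertices of $X$, and divide what remains into a tube around each edge, a slab around each face, and a ball inside each tetrahedron. Now choose {\em blocks}, each of the form $D^2 \times I$ and fibered by the vertical intervals $\{p\} \times I$:
\begin{itemize}
\item each tube is a block, in which the edge is a fiber;
\item each slab contains three disjoint blocks, one for each type of normal arc;
\item each ball contains disjoint blocks, one for each of its disk types in $\Sigma$.
\end{itemize}
Blocks are attached along their vertical sides, with fibers going into fibers, according to the incidences among disk types, arc types and edges. Their union $N=N(\Sigma)$ is a 3-manifold fibered by intervals.

A surface properly embedded in $X$ is {\em carried} by $N$ if it lies in $N$ and is transverse to the fibers. It then meets each block in a stack of horizontal disks, and is normal. Conversely, take a non-negative integer solution of the matching equations supported in $\Sigma$, and stack the corresponding number of disks in each block. The matching equations say that the numbers agree across each vertical side, and the only way to join the disks without crossings is to join them in order. So $N$ carries a surface with the given coordinates, unique up to isotopy along the fibers.

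A transversely oriented normal surface has {\em oriented coordinates} $\bx \in \ZZ_+^{14t}$, which count the disks of each type with each of the two transverse orientations. They satisfy the {\em oriented matching equations}, one for each of the six transversely oriented arc types in each interior face. We write $\bar\bx \in \ZZ_+^{7t}$ for the vector obtained by forgetting orientations. Since $X$ is oriented, a transverse orientation of a surface is equivalent to an orientation.

From now on $X$ is the exterior of $K$. To construct it, subdivide $M$ barycentrically three times and remove the open simplicial neighborhood of $K$. Let $T \subset \partial X$ be the torus around $K$. The boundary of the 2-cell dual to an edge of $K$ in the second subdivision is a meridian $\mu$, and it is a simple cycle of edges of $T$. Fix an edge $e_0$ of $\mu$, and a spanning tree $Y$ of the 1-skeleton of $T$ that contains all the other edges of $\mu$. All of this takes polynomial time.

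A {\em longitude} is a simple closed curve in $T$ crossing $\mu$ once. A {\em Seifert surface} is a connected, oriented, properly embedded surface in $X$ whose boundary is a longitude. The least genus of a Seifert surface is $g(K)$.

Call a transversely oriented normal curve in $\partial X$, not assumed connected, {\em standard} if it lies in $T$, misses $Y$, crosses $e_0$ exactly once, and crosses no edge in both directions.

\begin{lemma} \label{standard}
A standard curve is a longitude, and every longitude is isotopic to a standard curve.
\end{lemma}

\begin{proof}
Signed crossings with a component of a standard curve define a simplicial 1-cocycle on $T$. This cocycle is non-zero, since no crossings cancel, and it vanishes on $Y$. So it is not a coboundary, and the component is essential. Disjoint essential curves on a torus are parallel, so all components meet $\mu$ with the same parity. There is only one crossing with $\mu$ in total, so there is only one component.

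Conversely, represent the class dual to a longitude by an integer cocycle $z$ vanishing on $Y$. Then $z(e_0)=\pm1$. On each triangle, $z$ is the coboundary of an integer function on the vertices. Extend this function affinely and take its level sets at the values in $\ZZ+\frac12$. These fit together into a standard curve. It is connected and homologous to the given longitude, hence isotopic to it.
\end{proof}

Consider the Seifert surfaces that are transverse to the triangulation and have standard boundary. Call one {\em minimal} if it has least genus among these, and least weight subject to that. By Lemma~\ref{standard} its genus is $g(K)$. The next lemma is the usual normalization argument, carried out with the boundary fixed.

\begin{lemma} \label{normalize}
If $g(K)<\infty$, then there is a minimal Seifert surface that is normal.
\end{lemma}

\begin{proof}
Let $F$ be minimal. It meets the faces in arcs and circles; let $\Gamma$ be the graph formed by the arcs. On the boundary of each tetrahedron, $\Gamma$ consists of disjoint simple closed curves. Span these by disjoint disks in the tetrahedron. Abstractly, the resulting surface is a neighborhood of $\Gamma$ in $F$ with all boundary circles except $\partial F$ capped off. Its component containing $\partial F$ is therefore orientable and has no greater genus or weight than $F$. Replace $F$ by this component.

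Suppose that one of the disks meets an edge $e$ twice. In its tetrahedron, choose two points of $e$ that lie on a common disk and are as close together as possible. Any other disk meets the segment $\beta$ between them an even number of times, so the interior of $\beta$ misses $F$. Hence $F$ crosses $e$ in opposite directions at the ends of $\beta$. Since $\partial F$ is standard, $e$ is not in $\partial X$. The disks cut the tetrahedron into balls, so $\beta$ and an arc of $F$ bound a disk whose interior misses $F$. Pushing $F$ across it lowers the weight by two, a contradiction. So every disk meets each edge at most once, and $F$ is normal.
\end{proof}

\section{{\sc 3-MANIFOLD KNOT GENUS} is {\bf NP}-hard} \label{hard}

We reduce from the following problem.

\begin{tabbing}
INSTANCE: \= \kill
Problem: \> EXACT COVER BY 3-SETS \\
INSTANCE: \> Three-element subsets $C_1,\dots,C_n$ of $U=\{1,\dots,3q\}$. \\
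QUESTION: \> Is $U$ the union of $q$ of these subsets?
\end{tabbing}

Such a union is necessarily disjoint, and is called an {\em exact cover}. Set
$$
h=2q+1, \qquad g=q(h+2), \qquad \mbox{so that } g<(q+1)h .
$$
Let $P_0$ be an oriented planar surface with boundary curves $K,u_1,\dots,u_{3q}$. For $1 \le j \le n$, let $P_j$ be an oriented surface of genus $h$ with three boundary curves. Glue these three curves to the curves $u_i$ with $i \in C_j$, reversing orientation. Call the resulting 2-complex $B$.

\begin{lemma} \label{cover}
If $J \subset \{1,\dots,n\}$ indexes an exact cover, then $B_J = P_0 \cup \bigcup_{j \in J} P_j$ is an oriented surface of genus $g$ with boundary $K$. If there is no exact cover, then a compact connected oriented surface $F$ that maps to $B$, taking $\partial F$ homeomorphically onto $K$, has genus greater than $g$.
\end{lemma}

\begin{proof}
In an exact cover each $u_i$ is glued to exactly one $P_j$ with $j \in J$. So $B_J$ is a connected oriented surface with boundary $K$, and
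$$
\chi(B_J)=(1-3q)+q(-1-2h)=1-2g .
$$

Now suppose that there is no exact cover. The class of $F$ in $H_2(B,K)$ is a cycle $\sum_{j=0}^n d_jP_j$ with $d_0=\pm1$. Its boundary vanishes along $u_i$, so $d_0$ is the sum of the $d_j$ for which $i \in C_j$. Thus the sets $C_j$ with $d_j \ne 0$ cover $U$, and there are at least $q+1$ of them.

In the interior of each corresponding $P_j$, choose $h$ disjoint once-punctured tori. Collapsing the rest of $B$ to a point gives a wedge of $m \ge (q+1)h$ tori. The closed surface $\hat F = F/\partial F$ maps to this wedge with non-zero degree on each torus. Pull back the standard generators to classes $a_1,b_1,\dots,a_m,b_m \in H^1(\hat F;\QQ)$. Then $a_k \smile b_k = -b_k \smile a_k \ne 0$, and all other products of two of these classes vanish. So the $2m$ classes are linearly independent, and $F$ has genus at least $m>g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmhard}]
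Inside $B \times [0,2n]$, let
$$
W = \bigl(P_0 \times [0,2n]\bigr) \cup \bigcup_{j=1}^n \bigl(P_j \times [2j-1,2j]\bigr).
$$
The products are attached along disjoint boundary annuli, so $W$ is an oriented 3-manifold. Let $M$ be its double, and take $K \times \{0\}$ as the knot.

Given an exact cover $J$, choose a PL function $B_J \to [0,2n]$ equal to $0$ on $K$ and to $2j$ on $P_j$ for each $j \in J$. Its graph is an embedded surface of genus $g$ in $W$ spanning the knot. If there is no exact cover, then any spanning surface in $M$ maps to $B$, by folding $M$ onto $W$ and projecting. By Lemma~\ref{cover} its genus exceeds $g$.

Triangulate each $P_j$, $0 \le j \le n$, with $O(q)$ triangles and with three edges on each boundary curve. Then $M$ is a regular cell complex made of $O(nq)$ triangular prisms. Its barycentric subdivision is a triangulation containing the knot in its 1-skeleton, and it is constructed in polynomial time. The theorem follows from (A).
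\end{proof}

\section{Double curves and spheres} \label{tools}

We return to the knot exterior $X$. Call a proper immersion of a compact surface into $X$ {\em simple} if it is self-transverse, has no triple points, and has no double points on $\partial X$.

\begin{lemma} \label{immerse}
Let $\bx \in \ZZ_+^{14t}$ satisfy the oriented matching equations, and let $\bar\bx$ satisfy the quadrilateral condition. Suppose that no edge of $\partial X$ is crossed in both directions by the oriented disk types in the support of $\bx$. Then $\bx$ is the vector of oriented coordinates of a simply immersed, oriented normal surface.
\end{lemma}

\begin{proof}
Build $N$ from the support of $\bar\bx$. Let $\tilde N \to N$ be the double cover whose points are the points of $N$ together with an orientation of the fiber through them. Each block of $N$ has two lifts, one for each transverse orientation. So $\tilde N$ is assembled from blocks just as $N$ is, and its matching equations are the oriented ones. Stacking disks according to $\bx$ and joining them in order gives a surface $G$ that is {\em embedded} in $\tilde N$ and transverse to the fibers.

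The fibers of $\tilde N$ are oriented, so the projection $G \to X$ is a transversely oriented immersion with coordinates $\bx$. It is at most two-to-one. A double point can occur only in a block both of whose lifts meet $G$, and by hypothesis no such block meets $\partial X$. A small perturbation away from the boundary makes the projection self-transverse and keeps $G$ embedded in $\tilde N$.
\end{proof}

\begin{lemma} \label{embed}
Let $G$ be a connected oriented surface with one boundary curve, simply immersed in $X$. Then the same curve bounds a connected oriented embedded surface of no greater genus.
\end{lemma}

\begin{proof}
We use induction on the number of double circles, and may assume that there is at least one. A neighborhood of a double circle is a bundle whose fiber is a disk containing a cross. The monodromy preserves the orientation of this disk, and it preserves the quadrant into which both transverse orientations point. So the bundle is trivial, and the double circle has two preimage circles in $G$. All the preimage circles are simple and disjoint.

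Suppose that some preimage circle bounds a disk in $G$, and take an innermost such disk $D$. Then $D$ is embedded in $X$, and the rest of the surface meets it only along $\partial D$, where a second sheet crosses. Remove a thin annulus around $\partial D$ from the second sheet, and insert two parallel copies of $D$, one on each side of $D$. This eliminates a double circle and creates none. Abstractly we have compressed $G$ along a curve, so the component containing $\partial G$ is oriented and has no greater genus. Apply induction to that component.

Otherwise, the preimage circles cut $G$ into pieces with $\chi \le 0$. At every double circle, reglue the four sides crosswise in the way that respects orientations, and separate the two new sheets. The result is an embedded oriented surface made of the same pieces. Its closed components have $\chi \le 0$, so the component containing $\partial G$ has Euler characteristic at least $\chi(G)$.
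\end{proof}

\begin{theorem} \label{nospheres}
Let $F$ be a normal minimal Seifert surface, and build $N$ from the disk types that occur in $F$. Then every closed surface carried by $N$ has $\chi \le 0$.
\end{theorem}

\begin{proof}
Otherwise $N$ carries a sphere or a projective plane. A projective plane is one-sided in $X$, and doubling its coordinates gives a sphere. So we may suppose that $N$ carries a sphere $S$.

Choose $n$ with $n\bv(F) \ge \bv(S)$ in every coordinate, and let $G$ be the carried surface with coordinates $n\bv(F)-\bv(S)$. After an isotopy along the fibers, $S$ and $G$ meet transversely in circles $\gamma_1,\dots,\gamma_k$ that miss the edges. Near $\gamma_i$ there are coordinates $(\theta,s,z)$, with $\theta$ running along $\gamma_i$ and $z$ along the fibers, in which $S=\{z=0\}$ and $G=\{z=s\}$. Replace these crossing sheets by the upper sheet $z=\max(0,s)$ and the lower sheet $z=\min(0,s)$, moved slightly apart. Doing this for every $i$ gives a carried surface $E$ with coordinates $n\bv(F)$. Hence $E$ consists of $n$ parallel copies of $F$, each of them minimal.

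Call an annulus $A \subset N$ {\em vertical} if it is a union of segments of fibers, misses the edges, and satisfies $A \cap E=\partial A$. Each $\gamma_i$ has been replaced by a vertical annulus $A_i$ at $s=0$, joining an upper and a lower {\em trace curve} in $E$. The $k$ circles cut the sphere $S$ into $k+1$ {\em patches}, which are now subsurfaces of $E$. Of the two patches adjacent to $\gamma_i$, one adjoins the upper trace curve from the side $s<0$, and the other adjoins the lower trace curve from the side $s>0$.

Compressing $F$ along an essential curve and discarding any closed component would lower its genus. So $F$ is $\pi_1$-injective by (B). Each trace curve is homotopic to a curve in $S$, hence is null-homotopic in $X$, and so bounds a disk in $E$. This disk is unique, because $E$ has no closed components.

\begin{claim} \label{opposite}
For some $i$, the disks bounded by the two curves of $\partial A_i$ leave $A_i$ on opposite sides, one toward $s<0$ and the other toward $s>0$.
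\end{claim}

Let $P$ be a patch. Suppose that at every boundary curve of $P$, the disk lies on the side away from $P$. Then the union of $P$ and these disks is open and closed in $E$ and misses $\partial E$, which is impossible. So each patch has a boundary curve whose disk lies on the same side as the patch. There are $k+1$ patches and only $k$ circles, so for some $\gamma_i$ this holds for both adjacent patches at their trace curves on $A_i$. This proves Claim~\ref{opposite}.

\begin{claim} \label{equal}
If the boundary curves of a vertical annulus $A$ bound disks $D$ and $D'$ in $E$, then $w(D)=w(D')$.
\end{claim}

Suppose that $w(D)<w(D')$. Then $D' \not\subset D$, so $\partial D'$ misses $D$. In the disk $D \cup A$, push $D$ slightly off $E$ to the side on which $A$ lies, shortening $A$ accordingly. This gives an embedded disk of weight $w(D)$ that meets $E$ only in its boundary, which is $\partial D'$. Substitute it for $D'$ in the copy of $F$ that contains $D'$. The new Seifert surface has the same boundary and genus and smaller weight, contradicting minimality. This proves Claim~\ref{equal}.

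Now take $A_i$ as in Claim~\ref{opposite}. We move it across an edge. A fiber segment of $A_i$ joins two adjacent disks of $E$ in some block that meets $S$. Either this block is a tube, or the two disks continue to adjacent disks in a neighboring tube, which also meets $S$. Since $S$ is closed, the edge of this tube is not in $\partial X$. So the segment can be slid onto an interior edge, keeping its ends on $E$ and its interior off $E$. Starting from the last moment at which the sliding segment lies in $A_i$, drag a thin finger of $A_i$ along with it, to just beyond the edge.

The result is another vertical annulus. Each of its boundary curves has moved in $E$ across exactly one point of an edge, and both have moved toward the same side of $A_i$. The two disks lie on opposite sides, so one has gained a point and the other has lost one. Their weights cannot be equal both before and after the move, and this contradicts Claim~\ref{equal}.
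\end{proof}

\section{{\sc 3-MANIFOLD KNOT GENUS} is in {\bf NP}} \label{np}

\begin{proof}[Proof of Theorem~\ref{thmnp}]
The verifier constructs $X$, $T$, $Y$ and $e_0$ as in Section~\ref{ns}. A certificate is a vector $\bx \in \ZZ_+^{14t}$, written in binary, with the following properties.
\begin{enumerate}
\item $\bx$ satisfies the oriented matching equations, and $\bar\bx$ satisfies the quadrilateral condition.
\item The oriented disk types in the support of $\bx$ miss $Y$ and $\partial X \setminus T$, and cross no edge of $T$ in both directions. The number of crossings with $e_0$, counted in one tetrahedron containing $e_0$, is one.
\item $\chi(\bar\bx) \ge 1-2g$.
\item The matching equations have no solution $\by \in \RR_+^{7t}$ with $\chi(\by)=1$ that uses only disk types that are in the support of $\bar\bx$ and miss $\partial X$.
\end{enumerate}
Conditions (1)--(3) are checked by arithmetic, and (4) is checked in polynomial time by (C).

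Suppose that $\bx$ is a certificate. By (1), (2) and Lemma~\ref{immerse}, it describes a simply immersed oriented surface $G$ with standard boundary. By Lemma~\ref{standard}, $\partial G$ is a single longitude. Every closed component of $G$ has $\chi \le 0$, since otherwise a multiple of its coordinate vector would violate (4). By (3), the one remaining component has $\chi \ge 1-2g$, and so has genus at most $g$. Lemma~\ref{embed} now gives $g(K) \le g$.

Conversely, suppose that $g(K) \le g$. Let $\bx$ be the oriented coordinates of a normal minimal Seifert surface, which exists by Lemma~\ref{normalize}. Conditions (1)--(3) hold by construction. If (4) failed, there would be a rational solution $\by$. An integer multiple of $\by$ would describe a closed carried surface with $\chi>0$, contrary to Theorem~\ref{nospheres}. So $\bx$ is a certificate.

It remains to find a short one. Consider the linear system in an unknown vector $\bx' \ge 0$ that consists of the oriented matching equations, the equation for $e_0$ in (2), the inequality (3), and the vanishing of all coordinates outside the support of $\bx$. This system has the integer solution $\bx$. By (D), it has an integer solution $\bx'$ whose length is polynomial in the size of the instance. Every remaining requirement in (1)--(4) depends only on the support, and stays true when the support shrinks. So $\bx'$ is a certificate.
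\end{proof}

\noindent
{\bf Remark:}
Omitting the inequality (3) from the last system shows that a finite genus $g(K)$ has a number of digits polynomial in $t$. Applying the proof with $g=g(K)$ then bounds the length of the certificate by a polynomial in $t$ alone.

\section{Open questions}

The method leaves two natural questions.

1. A certificate proves that an embedded surface of genus at most $g$ exists, but it may describe only an immersed one. Can the normal coordinates of such an embedded surface be computed from any certificate in polynomial time?

2. Other certificates in 3-manifold topology, such as the one for fiberedness in \cite{Baroni}, use orbit counting to obtain finer information about a normal surface. In which of them can it be replaced by linear programming?

\end{document}
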